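\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\T{\mathbb T}
\def\C{\mathbb C}
\def\Q{{\mathcal Q}}
\def\M{{\mathcal M}}
\def\Prim{\operatorname{Prim}}
\newcommand{\fin}[1]{#1^{\mathrm{fin}}_{\infty}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\begin{document}
\title[Primitive Ideals of Graph Algebras]{A Short Proof of the
Hong--Szyma\'nski Theorem on Primitive Ideals of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the Cuntz-Krieger relations, and quoting no structure theorem
for graph algebras, we determine the primitive ideals of $C^*(E)$ and their
topology for every countable directed graph $E$.
\end{abstract}

\maketitle

\addtocounter{section}{-1}

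\section{Introduction}

The aim of this article is to give a short and elementary proof of Hong and
Szyma\'nski's description of $\Prim(C^*(E))$, where $E$ is a countable
directed graph which may have sinks and infinite emitters. Theorem \ref{list}
lists the primitive ideals together with their generators, as in
\cite[Theorem 2.10 and Corollary 2.11]{hs}. Theorem \ref{closure} gives the
closure operation in three cases, and Corollary \ref{nine} translates these
into the nine cases of \cite[Theorem 3.4]{hs}. As printed, that theorem
contains an incorrect condition on infinite emitters. Gabe found and corrected
the error \cite[Theorem 1 and Remark 1]{g}, and it is the corrected statement
that we prove.

The subject goes back to the work of Cuntz \cite{c} and of an Huef and Raeburn
\cite{hr} on finite matrices. Ideals for infinite graphs were studied in
\cite{kprr,bprs,dt}, and Bates, Hong, Raeburn and Szyma\'nski \cite{bhrs}
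determined the gauge-invariant ideals of an arbitrary graph algebra, their
quotients and intersections, and which of them are primitive. The proof in
\cite{hs} takes all these results of \cite{bhrs} as its starting point. It
then uses both the gauge-invariant and the Cuntz-Krieger uniqueness theorem to
locate the remaining primitive ideals in subquotients Morita equivalent to
$C(\T)$.

Several other proofs have appeared since. The closest to ours is that of
Carlsen and Sims \cite{cs}, which covers row-finite graphs without sinks (in
our conventions). It uses the Cuntz-Krieger uniqueness theorem, the
identification of quotients with graph algebras, and Rieffel induction. To
reach general graphs from there, one has to carry the answer through the
desingularization of \cite{dt}. Sims and Williams \cite{sw} listed the
primitive ideals for Deaconu-Renault groupoids. Katsura \cite{k} found all
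ideals for singly generated dynamical systems, using two uniqueness theorems
for topological graphs. Christensen and Neshveyev \cite{cn1,cn2} recovered the
whole Hong--Szyma\'nski theorem from their results on amenable \'etale
groupoids, which build on the Effros-Hahn theorem of Ionescu and Williams
\cite{iw}. The last four papers \cite{sw,k,cn1,cn2} of course go well beyond
graph algebras.

Our proof needs no uniqueness theorem, quotient graph, Morita equivalence,
desingularization or groupoid. It rests on two tests, both valid for an
arbitrary ideal $I$. The first says that if a primitive ideal $J$ contains all
projections $p_v-\sum s_es_e^*$ which lie in $I$, then $J$ contains a gauge
translate of $I$ (Lemma \ref{translate}). The second says that $I$ lies in the
primitive ideal given by a loop $L$ and a number $t\in\T$ as soon as $t$ is in
the spectrum of $s_L+I$ (Lemma \ref{spectral}). Applied to primitive ideals
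$I$, these tests give the list of all primitive ideals, gauge-invariant or
not. Applied to intersections of primitive ideals, they give the topology.

The ingredients have precedents, and what we offer is the observation that
they suffice. Lemma \ref{invariant} is part of \cite[Theorem 3.6]{bhrs}, and
we reprove it by the classical argument with the AF core \cite{ck,hr,bprs}.
The representations on classes of paths, the unitaries which implement the
gauge action on them, and the passage between maximal tails, paths and
primitive ideals follow \cite{bhrs,cs,dt,k}. The compactness step in Lemma
\ref{translate} is a general fact about compact group actions, which we regard
as folklore. The proof of Lemma \ref{spectral} is a graph version of the
uniqueness of Cuntz and sub-Cuntz states (cf. \cite[Theorem 1.4]{kaw}). The
spectrum of $s_L$ is used in \cite{hs,cs} in quotients where $L$ has no exit;
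it is important for us that Lemma \ref{spectral} has no such restriction. The
form of Theorem \ref{closure} is modelled on \cite[Theorem 4.1]{cs}.

The article is arranged as follows. In \S1 we fix notation and list the
general facts about $C^*$-algebras which we use. In \S2 we prove the two tests
and find the primitive ideals. In \S3 we compute closures, and \S4 contains
two examples.

\section{Preliminaries on graph algebras}

Throughout, $E=(E^0,E^1,r,s)$ is a countable directed graph. A vertex $v$ is
regular if $0<|s^{-1}(v)|<\infty$, and singular otherwise. We write $A=C^*(E)$
for the universal $C^*$-algebra generated by mutually orthogonal projections
$p_v$, $v\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually
orthogonal ranges, such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\leq p_{s(e)}$ and
\begin{equation}\tag{CK}
p_v=\sum_{s(e)=v}s_es_e^*\quad\text{for every regular vertex }v.
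\end{equation}
A path is a finite or infinite sequence of edges $e_1e_2\cdots$ with
$r(e_i)=s(e_{i+1})$. A vertex $v$ counts as a path of length zero, and as a
prefix of each path with source $v$. We put $s_v=p_v$ and
$s_{e_1\cdots e_n}=s_{e_1}\cdots s_{e_n}$. The relations give
\begin{equation}\label{product}
s_\mu^*s_\nu=\begin{cases}
s_\eta & \text{if }\nu=\mu\eta,\\
s_\eta^* & \text{if }\mu=\nu\eta,\\
0 & \text{otherwise,}\end{cases}
\end{equation}
so the elements $s_\mu s_\nu^*$ with $r(\mu)=r(\nu)$ span a dense subspace of
$A$. The gauge action is the point-norm continuous action of $\T$ with
$\gamma_z(p_v)=p_v$ and $\gamma_z(s_e)=zs_e$. The contraction
$\Gamma(a)=\int_\T\gamma_z(a)\,dz$ fixes $s_\mu s_\nu^*$ if $|\mu|=|\nu|$ and
annihilates it otherwise. We denote by $\Q$ the set of all projections
$$ q_{v,F}=p_v-\sum_{e\in F,\;s(e)=v}s_es_e^*,\qquad
   v\in E^0,\quad F\subseteq E^1\text{ finite}. $$
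They are fixed by $\gamma$, and they include the $p_v$.

Ideals are closed and two-sided, and the ideals $\gamma_z(I)$ are called the
translates of $I$. The spectrum $\sigma(a)$ is computed after adjoining a
unit. Besides the GNS construction, we use the following textbook facts. Every
ideal is the intersection of the primitive ideals containing it. A primitive
ideal $J$ is prime: if $I\cap I'\subseteq J$ then $I\subseteq J$ or
$I'\subseteq J$; equivalently, $aAb\not\subseteq J$ whenever $a,b\notin J$.
Every point of $\sigma(a)$ is the value at $a$ of a state of the unitization.
Finally, an injective homomorphism, such as
$A/\bigcap_iI_i\to\prod_iA/I_i$, preserves norms and spectra.

We now recall the notation of \cite{bhrs,hs}. Write $v\geq w$ if there is a
path from $v$ to $w$. A maximal tail is a non-empty set $M\subseteq E^0$ with
these properties:
\begin{description}
\item[(MT1)] $v\geq w\in M$ implies $v\in M$;
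\item[(MT2)] each regular vertex of $M$ emits an edge into $M$;
\item[(MT3)] for all $v,w\in M$, some $u\in M$ satisfies $v\geq u$ and
$w\geq u$.
\end{description}
For a vertex $v$ put $T_v=\{u\in E^0:u\geq v\}$, and for a maximal tail $M$
put $T_M=M$. The complements of these sets are denoted $\Omega(v)$ and
$\Omega(M)$. The set $BV(E)$ of breaking vertices consists of the infinite
emitters $v$ which emit a finite, non-zero number of edges into $T_v$.

A loop is a path $L=e_1\cdots e_n$ with $n\geq1$ and $r(L)=s(L)$. It is vertex
simple if the $s(e_i)$ are distinct. An exit of $L$ in $M$ is an edge $e$ with
$r(e)\in M$ such that $s(e)=s(e_i)$ and $e\neq e_i$ for some $i$. The set
$\M(E)$ of maximal tails splits into $\M_\gamma(E)$, consisting of those $M$
in which every loop has an exit in $M$, and its complement $\M_\tau(E)$. For
each $N\in\M_\tau(E)$ we fix a loop $L_N$ in $N$ with no exit in $N$, and put
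$v_N=s(L_N)$. By stopping at the first return to $v_N$ we take $L_N$ to be
vertex simple. By (MT1), every path from $v_N$ to a vertex of $N$ runs along
$L_N$. Hence (MT3) gives $N=T_{v_N}$.

For $K\subseteq E^0$, let $\fin{K}$ be the set of infinite emitters outside
$K$ which emit a finite, non-zero number of edges into $E^0\setminus K$. Put
$p_{v,K}=\sum_{s(e)=v,\,r(e)\notin K}s_es_e^*$ whenever this sum is finite.
For $B\subseteq\fin{K}$, the ideal $J_{K,B}$ is generated by the $p_v$ with
$v\in K$ and the $p_v-p_{v,K}$ with $v\in B$. For $N\in\M_\tau(E)$ and
$t\in\T$, the ideal $R_{N,t}$ is generated by $J_{\Omega(N),\fin{\Omega(N)}}$
and $s_{L_N}-tp_{v_N}$.

The next definition allows us to treat maximal tails and breaking vertices
together.

\begin{definition}
A \emph{label} is an element $\lambda$ of $\M(E)\sqcup BV(E)$. An \emph{end}
of a maximal tail $M$ is a vertex of $M$ which emits no edge into $M$. The
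\emph{end} of a breaking vertex is that vertex itself.
\end{definition}

Let $b$ be an end of $\lambda$. It emits only finitely many edges into
$T_\lambda$. It is singular and $T_\lambda=T_b$; for maximal tails this
follows from (MT1)--(MT3). So every other vertex of $T_\lambda$ emits an edge
into $T_\lambda$, and a label has at most one end. Moreover $b$ determines
$\lambda$, since $\lambda=b$ if $b$ emits an edge into $T_b$, and
$\lambda=T_b$ if it does not. A label $N\in\M_\tau(E)$ has no end, because all
its vertices lead to $L_N$.

\section{The primitive ideals}

We start with the first of the two tests. It is obtained from the
gauge-invariant case by bisecting the circle.

\begin{lemma}\label{invariant}
A gauge-invariant ideal $I$ of $A$ is generated by $I\cap\Q$.
\end{lemma}
\begin{proof}
Let $J\subseteq I$ be the ideal generated by $I\cap\Q$. Fix $n\geq0$ and a
finite subgraph of $E$ with edge set $F$, and let $\alpha,\beta,\mu$ range
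over the paths of length at most $n$ in this subgraph. By (\ref{product}),
${\mathcal B}=\operatorname{span}\{s_\alpha s_\beta^*:|\alpha|=|\beta|\}$ is a
finite-dimensional $C^*$-algebra. Put
$$ f_\mu=s_\mu q_{r(\mu),F}s_\mu^*\ \text{ if }|\mu|<n,\qquad
   f_\mu=s_\mu p_{r(\mu)}s_\mu^*\ \text{ if }|\mu|=n. $$
The sum of these projections telescopes to the unit of $\mathcal B$. We have
$s_\beta^*f_\mu=0$ unless $\beta$ is a prefix of $\mu$. So, for
$|\alpha|=|\beta|$, the element $f_\mu s_\alpha s_\beta^*f_\mu$ equals $f_\mu$
if $\alpha=\beta$ is a prefix of $\mu$, and vanishes otherwise. Thus
$f_\mu{\mathcal B}f_\mu=\C f_\mu$. It follows that the unit of
$I\cap{\mathcal B}$, being a central projection of $\mathcal B$, is a sum of
projections $f_\mu\in I$. Each of these lies in $J$, because
$s_\mu^*f_\mu s_\mu\in I\cap\Q$. Hence $I\cap{\mathcal B}=J\cap{\mathcal B}$,
and so $\|a+I\|=\|a+J\|$ for $a\in{\mathcal B}$.

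The union of the algebras $\mathcal B$ is dense in $\Gamma(A)$, so this
equality of norms holds on $\Gamma(A)$. Now let $a\in I$. Then $\Gamma(a^*a)$
lies in $I$, and therefore in $J$. The positive continuous function
$z\mapsto\gamma_z(a^*a)+J$ has integral zero, so it vanishes. Thus $a\in J$.
\end{proof}

\begin{lemma}\label{translate}
Let $I$ be an ideal and $J$ a primitive ideal of $A$. If $I\cap\Q\subseteq J$,
then $\gamma_z(I)\subseteq J$ for some $z\in\T$. If in addition $J$ is
gauge-invariant, then $I\subseteq J$.
\end{lemma}
\begin{proof}
For $C\subseteq\T$ put $I_C=\bigcap_{w\in C}\gamma_w(I)$. The ideal $I_\T$ is
gauge-invariant and contained in $I$, so $I_\T\subseteq J$ by Lemma
\ref{invariant}. Since $I_{C\cup C'}=I_C\cap I_{C'}$ and $J$ is prime,
repeated bisection gives closed arcs $C_k$, shrinking to a point $z$, with
$I_{C_k}\subseteq J$. For $a\in I$ we get
$$ \|\gamma_z(a)+J\|\leq\sup_{w\in C_k}\|\gamma_z(a)+\gamma_w(I)\|
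   \leq\sup_{w\in C_k}\|\gamma_z(a)-\gamma_w(a)\|, $$
and the right-hand side tends to zero.
\end{proof}

Next we need some irreducible representations. Let $x$ be an infinite path or
a singular vertex. Denote by $[x]$ the set of all paths $\mu y$ such that
$x=\nu y$, with $\mu$ and $\nu$ finite. On $\ell^2([x])$ put
$$ \pi_x(p_v)\delta_y=\begin{cases}\delta_y&\text{if }s(y)=v,\\
   0&\text{otherwise,}\end{cases}\qquad
   \pi_x(s_e)\delta_y=\begin{cases}\delta_{ey}&\text{if }s(y)=r(e),\\
   0&\text{otherwise.}\end{cases} $$
This defines a representation of $A$; relation (CK) holds because no element
of $[x]$ is a regular vertex. The diagonal projections $\pi_x(s_\mu s_\mu^*)$
separate the points of $[x]$, so an operator in the commutant of $\pi_x(A)$ is
diagonal. Its entries at $y$ and $ey$ agree, so it is a scalar. Hence $\pi_x$
is irreducible.

We call $x$ aperiodic if it is not of the form $\mu L^\infty=\mu LLL\cdots$
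for a loop $L$. In that case the number $|\mu|-|\nu|$ above depends only on
the path $\mu y\in[x]$. The unitary
$\delta_{\mu y}\mapsto z^{|\mu|-|\nu|}\delta_{\mu y}$ then conjugates $\pi_x$
to $\pi_x\circ\gamma_z$, and so $\ker\pi_x$ is gauge-invariant. For periodic
paths we have the second test.

\begin{lemma}\label{spectral}
Let $L$ be a vertex simple loop, $x=L^\infty$, $z\in\T$, and let $I$ be an
ideal of $A$. If $z^{|L|}\in\sigma(s_L+I)$, then
$I\subseteq\ker(\pi_x\circ\gamma_z)$.
\end{lemma}
\begin{proof}
Replacing $I$ by $\gamma_z(I)$, we may assume that $z=1$. Some state of the
unitization of $A/I$ takes the value $1$ at $s_L+I$. So there are a
representation $\pi$ of $A$ vanishing on $I$ and a unit vector $\xi$ with
$\langle\pi(s_L)\xi,\xi\rangle=1$. Since $\|s_L\|\leq1$, this means that
$\pi(s_L)\xi=\xi$.

This equation determines the functional
$\varphi=\langle\pi(\cdot)\xi,\xi\rangle$. Indeed, given finite paths
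$\mu,\nu$, take $k\geq|\mu|,|\nu|$. Then $\varphi(s_\mu s_\nu^*)=\varphi(c)$,
where $c=s_{L^k}^*s_\mu s_\nu^*s_{L^k}$. Suppose that $c\neq0$. By
(\ref{product}), $c=s_\alpha^*s_\beta$ for final segments $\alpha,\beta$ of
$L^k$. By (\ref{product}) again, $c$ is $s_\eta$ or $s_\eta^*$ for a final
segment $\eta$ of $L^k$ with source $r(L)$. As $L$ is vertex simple,
$\eta=L^j$ for some $j\geq0$, and so $\varphi(c)=1$.

We also have $\pi_x(s_L)\delta_x=\delta_x$, and therefore
$\varphi=\langle\pi_x(\cdot)\delta_x,\delta_x\rangle$. For $a\in I$ and
$b\in A$ this gives $\|\pi_x(ab)\delta_x\|=\|\pi(ab)\xi\|=0$. Since $\delta_x$
is cyclic, $\pi_x(a)=0$.
\end{proof}

\begin{lemma}\label{paths}
For each label $\lambda$ there is an infinite path or singular vertex
$x_\lambda$ such that $s([x_\lambda])=T_\lambda$ and the primitive ideal
$P_\lambda=\ker\pi_{x_\lambda}$ satisfies
\begin{equation}\label{test}
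q_{v,F}\notin P_\lambda\iff v\text{ is the end of }\lambda,\text{ or }
v\text{ emits an edge }e\notin F\text{ into }T_\lambda.
\end{equation}
One can take $x_N=L_N^\infty$ for $N\in\M_\tau(E)$, and $x_\lambda$ aperiodic
for every other label.
\end{lemma}
\begin{proof}
If $\lambda$ has an end $b$, take $x_\lambda=b$. For $N\in\M_\tau(E)$, take
$x_N=L_N^\infty$. There remain the tails $M\in\M_\gamma(E)$ without an end.
List the vertices of $M$ as $v_1,v_2,\ldots$, allowing repetitions. By (MT3)
and the absence of an end, any finite path in $M$ can be properly extended in
$M$ to a path $\mu$ with $v_k\geq r(\mu)$. Doing so for $k=1,2,\ldots$ gives
an infinite path $x$ with $s([x])=M$. If $x$ is aperiodic, take $x_M=x$. If
not, then $M=T_v$ for a vertex $v$ lying on a loop. A shortest loop $L$ at $v$
is vertex simple, and it has an exit $e$ in $M$. The edge $e$ does not lie on
$L$, but it lies on some loop $L'$ at $v$, because $r(e)\geq v$. Take
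$x_M=LL'L^2L'L^3L'\cdots$. This path is aperiodic, since $e$ recurs in it with
unbounded gaps.

Now $q_{v,F}\notin P_\lambda$ if and only if $[x_\lambda]$ contains the vertex
$v$, or a path $ey$ with $s(e)=v$ and $e\notin F$. The first happens exactly
when $v$ is the end of $\lambda$. A path $ey\in[x_\lambda]$ exists exactly
when $r(e)\in s([x_\lambda])=T_\lambda$. This proves (\ref{test}).
\end{proof}

We say that the translates of $P_\lambda$ \emph{have label} $\lambda$. Each of
them satisfies (\ref{test}), and contains $p_v$ exactly when
$v\notin T_\lambda$. If $\lambda\notin\M_\tau(E)$, then $P_\lambda$ is
gauge-invariant and is the only ideal with label $\lambda$. The other labels
give circles.

\begin{lemma}\label{circle}
Let $N\in\M_\tau(E)$, $L=L_N$ and $v=v_N$. Then the following hold.
\begin{enumerate}
\item The translate $\ker(\pi_{x_N}\circ\gamma_z)$ of $P_N$ depends only on
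$t=z^{|L|}$; call it $P_{N,t}$. It contains $s_L-tp_v$ but not $p_v$, so
$P_{N,t}\subseteq P_{N,t'}$ only if $t=t'$. For every ideal $I$,
\begin{equation}\label{spec}
I\subseteq P_{N,t}\iff t\in\sigma(s_L+I).
\end{equation}
\item If $P$ has label $\lambda\neq N$ and $N\subseteq T_\lambda$, then
$P\subseteq P_{N,t}$ for all $t\in\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. As $L$ has no exit in $N$, the only path in $[x_N]$ with source $v$ is
$L^\infty$. So the kernel contains $s_L-tp_v$ but not $p_v$. This gives the
forward implication in (\ref{spec}), and Lemma \ref{spectral} gives the
converse. By (\ref{spec}), the kernel depends only on $t$.

Ad 2. Translation permutes the $P_{N,t}$, so we may assume that $P=P_\lambda$.
Choose $y\in[x_\lambda]$ with source $v$. If $y$ were $L^\infty$, then
$\lambda$ would lie in $\M_\tau(E)$ and equal $s([y])=N$. So $y\neq L^\infty$,
and the paths $L^ky$, $k\geq0$, are distinct. The unit vectors
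$\xi_n=n^{-1/2}\sum_{k=0}^{n-1}t^{-k}\delta_{L^ky}$ satisfy
$\|\pi_{x_\lambda}(s_L)\xi_n-t\xi_n\|\to0$. Hence $t\in\sigma(s_L+P)$, and
(\ref{spec}) applies.
\end{proof}

In order to apply Lemma \ref{translate}, we must know which elements of $\Q$ a
primitive ideal can contain.

\begin{lemma}\label{label}
For each primitive ideal $J$ of $A$ there is exactly one label $\lambda$ with
$J\cap\Q=P_\lambda\cap\Q$.
\end{lemma}
\begin{proof}
Put $M=\{v:p_v\notin J\}$, a non-empty set. We have $s_\mu\notin J$ if and
only if $r(\mu)\in M$. So $M$ satisfies (MT1) and, by (CK), also (MT2). Let
$q\leq p_v$ and $q'\leq p_w$ be projections outside $J$. Since $J$ is prime,
there are paths $\mu,\nu$ with
\begin{equation}\label{prime}
qs_\mu s_\nu^*q'\notin J,\quad\text{and hence}\quad
s(\mu)=v,\ \ s(\nu)=w,\ \ r(\mu)=r(\nu)\in M.
\end{equation}
Taking $q=p_v$ and $q'=p_w$ gives (MT3). Thus $M$ is a maximal tail.

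Call a vertex $v$ exceptional if it emits finitely many edges into $M$ and the
projection $g_v=p_v-p_{v,\Omega(M)}$ is not in $J$. If $v$ emits an edge
$e\notin F$ into $M$, then $q_{v,F}\geq s_es_e^*$ is not in $J$. Otherwise
$q_{v,F}\equiv g_v$ modulo $J$. So, by (\ref{test}), we need a label $\lambda$
with $T_\lambda=M$ such that a vertex is exceptional if and only if it is the
end of $\lambda$.

Let $v$ be exceptional. Since $g_vs_e\in J$ for every edge $e$, the choice
$q=g_v$ in (\ref{prime}) forces $\mu=v$. With $q'=p_w$, $w\in M$, this shows
that $M=T_v$. With $q'=g_w$, where $w$ is exceptional too, we likewise get
$\nu=w$, and so $w=v$. Thus there is at most one exceptional vertex. If there
is one, say $v$, and it emits an edge into $M$, then it is an infinite emitter
by (CK). In this case $v\in BV(E)$, and we take $\lambda=v$. In all other
cases the exceptional vertices are exactly the vertices of $M$ which emit no
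edge into $M$ (for these $g_v=p_v$), and we take $\lambda=M$.

For uniqueness, note that $P_\lambda\cap\Q$ determines $T_\lambda$. By
(\ref{test}), a vertex $v$ is the end of $\lambda$ if and only if it emits
finitely many edges into $T_\lambda$ and no $q_{v,F}$ lies in $P_\lambda$. A
label is determined by its end if it has one, and equals $T_\lambda$
otherwise.
\end{proof}

\begin{theo}\label{list}
Let $E$ be a countable directed graph. The following list contains every
primitive ideal of $C^*(E)$ exactly once:
\begin{align*}
P_M&=J_{\Omega(M),\fin{\Omega(M)}}, && M\in\M_\gamma(E),\\
P_v&=J_{\Omega(v),\fin{\Omega(v)}\setminus\{v\}}, && v\in BV(E),\\
P_{N,t}&=R_{N,t}, && (N,t)\in\M_\tau(E)\times\T.
\end{align*}
All these ideals are primitive. Those in the first two rows are
gauge-invariant, and those in the third row are not.
\end{theo}
\begin{proof}
Let $J$ be primitive and let $\lambda$ be given by Lemma \ref{label}. Applying
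Lemma \ref{translate} in both directions, we find $z,w\in\T$ with
$$ \gamma_z(P_\lambda)\subseteq J\subseteq\gamma_w(P_\lambda). $$
No translate of $P_\lambda$ properly contains another, by gauge-invariance or
by Lemma \ref{circle}. Hence $J=\gamma_z(P_\lambda)$. So the ideals $P_M$,
$P_v$, $P_{N,t}$ exhaust $\Prim(A)$. They are distinct by Lemmas \ref{circle}
and \ref{label}, and the claim about gauge-invariance follows. It remains to
identify their generators.

Fix a label $\lambda$. Put $K=E^0\setminus T_\lambda$, and let $B$ consist of
the elements of $\fin{K}$ other than the end of $\lambda$. If $\lambda$ is a
maximal tail then $B=\fin{K}$. We claim that $P_\lambda\cap\Q$ generates
$J_{K,B}$. The generators of $J_{K,B}$ lie in $P_\lambda\cap\Q$ by
(\ref{test}). Conversely, let $q_{v,F}\in P_\lambda$. If $v\in K$, then
$q_{v,F}\leq p_v\in J_{K,B}$. Suppose that $v\in T_\lambda$. By (\ref{test}),
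$v$ is not the end, so it emits an edge into $T_\lambda$, and all such edges
lie in $F$. Thus $q_{v,F}\equiv p_v-p_{v,K}$ modulo $J_{K,B}$. This element
lies in $J_{K,B}$, by (CK) if $v$ is regular and because $v\in B$ otherwise.
The claim is proved. Together with Lemma \ref{invariant}, it gives the first
two rows.

The claim and Lemma \ref{circle} also give
$P_{N,t}\cap\Q\subseteq R_{N,t}\subseteq P_{N,t}$. So it suffices to show that
every primitive ideal $J\supseteq R_{N,t}$ contains $P_{N,t}$. If $J$ is
gauge-invariant, this is Lemma \ref{translate}. Otherwise $J=P_{N',t'}$, and
$N'\subseteq N$ because $p_v\in J$ for $v\notin N$. If $N'\neq N$, apply part
2 of Lemma \ref{circle}. If $N'=N$, then $(t-t')p_{v_N}\in J$, and so $t'=t$.
\end{proof}

\section{The hull-kernel topology}

The closure of a set $Z\subseteq\Prim(A)$ consists of the primitive ideals
which contain $\bigcap Z$. So we only have to apply the two tests to this
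ideal.

\begin{theo}\label{closure}
Let $E$ be a countable directed graph and $Z\subseteq\Prim(C^*(E))$. Let $T$
be the union of the sets $T_\kappa$, where $\kappa$ runs over the labels of
the members of $Z$. Then the following hold.
\begin{enumerate}
\item If a label $\lambda$ has an end $b$, then $P_\lambda\in\overline Z$ if
and only if $P_\lambda\in Z$ or $b$ emits infinitely many edges into $T$.
\item If $M\in\M_\gamma(E)$ has no end, then $P_M\in\overline Z$ if and only
if $M\subseteq T$.
\item If $N\in\M_\tau(E)$ and $t\in\T$, then $P_{N,t}\in\overline Z$ if and
only if some member of $Z$ has a label $\kappa\neq N$ with
$N\subseteq T_\kappa$, or $t$ is in the closure of
$D=\{t'\in\T:P_{N,t'}\in Z\}$.
\end{enumerate}
\end{theo}
\begin{proof}
Put $I=\bigcap Z$. By (\ref{test}), $q_{v,F}\notin I$ if and only if $v$ is
the end of the label of a member of $Z$, or $v$ emits an edge $e\notin F$ into
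$T$. By Lemma \ref{translate}, a gauge-invariant $P_\lambda$ lies in
$\overline Z$ if and only if
\begin{equation}\label{implies}
q_{v,F}\notin P_\lambda\ \Longrightarrow\ q_{v,F}\notin I
\qquad\text{for all }v\text{ and }F.
\end{equation}

Ad 1. We may assume that $P_\lambda\notin Z$. Then $b$ is not the end of the
label of any member of $Z$. So (\ref{implies}) for $v=b$ says exactly that $b$
emits infinitely many edges into $T$. If it does, then
$T_\lambda=T_b\subseteq T$, and (\ref{implies}) for $v\neq b$ follows from
(\ref{test}).

Ad 2. With $F=\emptyset$, (\ref{implies}) says that $M\subseteq T$.
Conversely, $M\subseteq T$ implies (\ref{implies}) by (\ref{test}).

Ad 3. If the first alternative holds, then $P_{N,t}\in\overline Z$ by part 2
of Lemma \ref{circle}. Suppose that it fails. Since $N=T_{v_N}$, each $P\in Z$
with label other than $N$ then contains $p_{v_N}$, and hence $s_{L_N}$. Modulo
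$P_{N,t'}$, the element $s_{L_N}$ is $t'$ times a non-zero projection. The
embedding $A/I\to\prod_{P\in Z}A/P$ therefore shows that
$\sigma(s_{L_N}+I)=\overline D\cup\{0\}$. Now apply (\ref{spec}).
\end{proof}

The description of $\Prim(C^*(E))$ is now complete, and we only have to
restate it in the language of \cite{hs,g}. We identify primitive ideals with
their parameters in Theorem \ref{list}. For a maximal tail $M$, let
$\Omega(M)_\infty^\emptyset$ be the set of infinite emitters in $M$ which emit
no edge into $M$. It consists of the end of $M$ if there is one and it is not
a sink, and is empty otherwise. For $S\subseteq E^0$, $M\in\M_\gamma(E)$ and
$v\in BV(E)$ we write
\begin{itemize}
\item $M\prec S$ if $M\subseteq S$, and either $\Omega(M)_\infty^\emptyset$ is
empty or $s^{-1}(\Omega(M)_\infty^\emptyset)\cap r^{-1}(S)$ is infinite;
\item $v\prec S$ if $v\in S$ and $s^{-1}(v)\cap r^{-1}(S)$ is infinite.
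\end{itemize}
For $U,U'\in\M_\tau(E)$, there is a path from $L_U$ to $L_{U'}$ if and only if
$U\subseteq U'$. So, for $Y\subseteq\M_\tau(E)$, the set called $Y_{\min}$ in
\cite{hs} consists of the members of $Y$ which are maximal under inclusion.
The set $Y_\infty$ consists of the members of $Y$ contained in no member of
$Y_{\min}$.

\begin{cor}\label{nine}
Let $X\subseteq\M_\gamma(E)$, $W\subseteq BV(E)$ and $Y\subseteq\M_\tau(E)$,
and let $\emptyset\neq D(U)\subseteq\T$ for $U\in Y$. Put
$$ S_W=E^0\setminus\bigcap_{w\in W}\Omega(w),\qquad
   Y_D=\{(U,t):U\in Y,\ t\in D(U)\}. $$
For $M\in\M_\gamma(E)$, $v\in BV(E)$ and $(N,z)\in\M_\tau(E)\times\T$ the
following hold.
\begin{enumerate}
\item $M\in\overline X$ if and only if $M\in X$ or $M\prec\bigcup X$.
\item $v\in\overline X$ if and only if $v\prec\bigcup X$.
\item $(N,z)\in\overline X$ if and only if $N\subseteq\bigcup X$.
\item $M\in\overline W$ if and only if $M\prec S_W$.
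\item $v\in\overline W$ if and only if $v\in W$ or $v\prec S_W$.
\item $(N,z)\in\overline W$ if and only if $N\subseteq S_W$.
\item $M\in\overline{Y_D}$ if and only if $M\prec\bigcup Y_\infty$ or
$M\prec\bigcup Y_{\min}$.
\item $v\in\overline{Y_D}$ if and only if $v\prec\bigcup Y_\infty$ or
$v\prec\bigcup Y_{\min}$.
\item $(N,z)\in\overline{Y_D}$ if and only if
{\rm (i)} $N\subseteq\bigcup Y_\infty$, or
{\rm (ii)} $N\notin Y_{\min}$ and $N\subseteq\bigcup Y_{\min}$, or
{\rm (iii)} $N\in Y_{\min}$ and $z\in\overline{D(N)}$.
\end{enumerate}
\end{cor}

The requirement $D(U)\neq\emptyset$ is tacit in \cite{hs,g}. It costs nothing,
since every subset of $\M_\tau(E)\times\T$ has the form $Y_D$.

\begin{proof}
For $Z=X$, $W$, $Y_D$ the set $T$ is $\bigcup X$, $S_W$, $\bigcup Y$,
respectively. Parts 1 and 2 of Theorem \ref{closure} say that, for
$\lambda\in\M_\gamma(E)\cup BV(E)$,
\begin{equation}\label{prec}
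\lambda\in\overline Z\iff\lambda\in Z\ \text{ or }\ \lambda\prec T.
\end{equation}
This is clear if $\lambda$ has no end. If the end $b$ is an infinite emitter,
note that a single edge from $b$ into $T$ already gives
$T_\lambda\subseteq T$. If $b$ is a sink, then it is the end of every label
$\kappa$ with $b\in T_\kappa$, so $\lambda\prec T$ is equivalent to
$\lambda\in Z$.

Ad 1--6. Cases 1, 2, 4 and 5 are instances of (\ref{prec}). Since $N=T_{v_N}$,
the tail $N$ lies in a union of sets $T_\kappa$ if and only if it lies in one
of them. So cases 3 and 6 follow from part 3 of Theorem \ref{closure}.

Ad 7--8. The set $T$ is the union of $\bigcup Y_\infty$ and
$\bigcup Y_{\min}$, and both sets satisfy (MT1). So $\lambda\prec T$ if and
only if $\lambda\prec\bigcup Y_\infty$ or $\lambda\prec\bigcup Y_{\min}$. This
follows from the pigeonhole principle if $\lambda$ has an end which is an
infinite emitter, and from (MT3) otherwise. Now use (\ref{prec}).

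Ad 9. By Theorem \ref{closure}, $(N,z)\in\overline{Y_D}$ if and only if $N$ is
properly contained in a member of $Y$, or (iii) holds. In the first case
$N\notin Y_{\min}$ and $v_N\in T$, which gives (i) or (ii). Conversely, (ii)
puts $N$ properly inside a member of $Y_{\min}$. Condition (i) puts $N$ inside
a member of $Y_\infty$, which in turn is properly contained in a member
of $Y$.
\end{proof}

\section{Examples}

The first example has one label of each kind. The second shows that Gabe's
correction is needed.

\begin{example}
Let $E$ have vertices $v,w$, one edge $e$ from $v$ to itself, and infinitely
many edges from $v$ to $w$ (cf. \cite[Example 4.1]{hs}). The labels are the
tail $E^0$ with end $w$, the breaking vertex $v$, and the tail
$N=\{v\}\in\M_\tau(E)$. The corresponding paths are $w$, $v$ and $e^\infty$.
By Theorem \ref{closure}, the point $P_{E^0}$ is dense, and the $P_{N,t}$ form
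a closed circle with its usual topology. The closure of $\{P_v\}$ consists of
$P_v$ and this circle. The reason is visible in $\pi_v$, which sends $s_e$ to
the unilateral shift, an operator whose spectrum contains $\T$.
\end{example}

\begin{example}
Let $E$ have vertices $b,u,w$, infinitely many edges from $b$ to each of $u$
and $w$, and no other edges. Take $M=\{b\}$ and $U=\{b,u\}$. The end $b$ of
$M$ emits infinitely many edges into $U$, so $P_M\in\overline{\{P_U\}}$.
Indeed, $P_U$ is generated by $p_w$, and $P_M$ by $p_u$ and $p_w$. The
condition printed in \cite[Theorem 3.4]{hs} asks instead that $b$ emit only
finitely many edges into $\Omega(U)=\{w\}$, and this fails.
\end{example}

\end{document}
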